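# Sharp detection thresholds for sparse matrices in spectral norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether a $p\times p$ matrix observed in Gaussian noise is zero, against the alternative that its rows and columns are $k$-sparse and its spectral norm is at least $\lambda$. Cai and Wu bounded the detection threshold up to unspecified constants, with an unbounded gap near $k=p^{1/3}$. We determine its order for all $1\le k\le p$. For $1\ll k\ll(p\log p)^{1/3}$ we find the sharp constant, which has a further phase transition at $k=p^{1/6}$. For $(p\log p)^{1/3}\ll k\ll p$ we find the exact limiting minimax risk, in terms of the best constant in a matrix inequality.

## 1. Introduction

We observe $X=M+Z\in\mathbb R^{p\times p}$, where the $Z_{ij}$ are independent $N(0,1)$. A matrix is *$k$-sparse* if each row and each column has at most $k$ nonzero entries. With $\|\cdot\|$ the spectral norm, the minimax risk is

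$$R(p,k,\lambda)=\inf_\psi\Big\{\mathbb P_0(\psi=1)+\sup_{M\ k\text{-sparse},\ \|M\|\ge\lambda}\mathbb P_M(\psi=0)\Big\}.$$

It is nonincreasing in $\lambda$ and nondecreasing in $k$. Throughout, $\xi\sim N(0,1)$, $\Phi$ is its distribution function, and

$$L=\log\frac{ep}{k},\qquad \rho=\frac{pL}{k^3}.$$

### Previous results

Cai and Wu [1, Theorem 1] place the detection threshold, for $k$ above an absolute constant, between constant multiples of

$$\lambda_0=\begin{cases}k\sqrt{\log\frac{p\log p}{k^3}},&k\le(p\log p)^{1/3},\\ (kpL)^{1/4},&\text{otherwise},\end{cases}
\qquad
\lambda_1=\begin{cases}k\sqrt{\log p},&k\le(p/\log p)^{1/3},\\ (kpL)^{1/4},&\text{otherwise}.\end{cases}$$

At $k=(p/\log p)^{1/3}$ these differ by a factor of order $\sqrt{\log p/\log\log p}$. To my knowledge, these remain the best bounds for this problem.

Sharper results exist for alternatives with a prescribed submatrix structure. They include sharp constants (Butucea and Ingster [2]), non-asymptotic rates (Knight and Chhor [3]), risk asymptotics (Goswami and Mukherjee [4]), and bounds for inhomogeneous templates (Oren-Loberman et al. [5]). These results do not cover the class of all $k$-sparse matrices.

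### New results

**Theorem 1 (the rate).** Let $\Lambda=k\sqrt{\log(1+\sqrt\rho)}$. For each $\varepsilon\in(0,1)$ there are $c_\varepsilon,C_\varepsilon>0$ such that, for all $1\le k\le p$,

$$R(p,k,c_\varepsilon\Lambda)\ge1-\varepsilon,\qquad R(p,k,C_\varepsilon\Lambda)\le\varepsilon .$$

**Theorem 2 (the sharp constant).** Suppose $k\to\infty$ and $\rho\to\infty$. Let $t>0$ be the unique solution of

$$3t^2-\big(t-\sqrt{2\log k}\big)_+^2=2\log\rho. \tag{1}$$

For every fixed $\delta\in(0,1)$,

$$R(p,k,(1-\delta)kt)\to1,\qquad R(p,k,(1+\delta)kt)\to0 .$$

In particular, if $k=p^{\alpha+o(1)}\to\infty$, the threshold is asymptotic to $c(\alpha)\,k\sqrt{\log p}$, where

$$c(\alpha)=\begin{cases}\sqrt{1-3\alpha/2}-\sqrt{\alpha/2},&0\le\alpha\le1/6,\\ \sqrt{2/3-2\alpha},&1/6\le\alpha<1/3.\end{cases}$$

To state the third result, let $W_{IJ}$ denote $W$ with the entries outside $I\times J$ set to zero. For a square matrix $W$ define

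$$\mathcal D(W)=\max_{I,J\neq\emptyset}\frac{2\|W_{IJ}\|_F^2}{|I|+|J|},\qquad \mathcal F(W)=\inf_P\sum_{i,j}\frac{W_{ij}^2}{P_{ij}}.$$

The infimum is over *admissible* $P$: matrices with positive entries and all row and column sums at most 1. Let $\kappa$ be the smallest constant such that

$$\|W\|^4\le\kappa\,\mathcal F(W)\,\mathcal D(W) \tag{2}$$

for all square matrices of all sizes.

**Theorem 3 (the exact risk).** Suppose $\rho\to0$, $k/p\to0$ and $\lambda^4/(kpL)\to\gamma\in(0,\infty)$. Then

$$R(p,k,\lambda)\to2\Phi\Big(-\frac{\gamma}{4\sqrt2\,\kappa}\Big).$$

Moreover, $1.007<\kappa<1.3$.

The threshold is proportional to $\kappa^{1/4}$, so these bounds locate it numerically within 7%. A homogeneous random block, as used in [1], corresponds to $W=(1)$. Since $\kappa>1$, inhomogeneous blocks give a strictly better lower bound.

I do not have a closed form for $\kappa$. When $k$ is bounded, $\rho\asymp1$, or $k\asymp p$, only the order of the threshold is determined here. The tests are not claimed to be computationally efficient.

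**Sources of the methods.** Combining a quadratic test with a spectral scan, and planting a sparse random block, are ideas from [1]. Truncated quadratic statistics appear in [6] and exceedance counts in [7]. The lower bounds use truncated second moments as in [2], and conditioning on a forest was used in [8]. The last step of Section 4.2 follows the idea of small subgraph conditioning [9].

## 2. Tools, and the upper bound in Theorem 1

We use that $\mathbb P(|\xi|>x)\le e^{-x^2/2}$ and that $|\theta+\xi|$ is stochastically increasing in $|\theta|$. Tests are combined by rejecting when any one of them rejects.

**Lemma 4.**

(a) If each column of $A$ has at most $k$ nonzero entries, then $\|A\|^2\le k\max_i\sum_jA_{ij}^2$.

(b) If $A$ is $k$-sparse and $1\le m\le p$, there are $I,J$ of size $m$ with $\|A-A_{IJ}\|\le2\sqrt{k/m}\,\|A\|_F$.

*Proof.* By Cauchy–Schwarz, $(Av)_i^2\le(\sum_jA_{ij}^2)\sum_{j:A_{ij}\ne0}v_j^2$. Summing over $i$ gives (a).

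For (b), take the $m$ rows and the $m$ columns of largest Euclidean norm. Every other row or column has squared norm at most $\|A\|_F^2/m$. Apply (a) to $A_{I^c,[p]}$ and to the transpose of $A_{I,J^c}$. ∎

Part (b) also removes the logarithmic factor from the structural theorem [1, Theorem 3].

Let $\|A\|_{(r)}=\max\{\langle A,T\rangle:\operatorname{rank}T\le r,\ \|T\|_F\le1\}$. This is the Euclidean norm of the top $r$ singular values.

**Lemma 5 (spectral scan).** Let $r\in\mathbb N$ and $y\ge1$, and put

$$B(h)=\sqrt{2rh}+\sqrt{2h(\log(2ep/h)+y)}.$$

There is a test with type I error at most $1/y$, whose type II error is at most $1/y$ whenever

$$\|M_{IJ}\|_{(r)}\ge B(|I|+|J|)+\sqrt{2y}\quad\text{for some }I,J. \tag{3}$$

*Proof.* Reject if $\|X_{IJ}\|_{(r)}>B(|I|+|J|)$ for some $I,J$. At most $(2ep/h)^h$ pairs have $|I|+|J|=h$. For each of them, the standard bound $\mathbb E\|Z_{IJ}\|\le\sqrt{|I|}+\sqrt{|J|}$ gives $\mathbb E\|Z_{IJ}\|_{(r)}\le\sqrt{2rh}$.

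The norm is 1-Lipschitz, so Gaussian concentration bounds the type I error by $\sum_{h\ge1}e^{-hy}\le1/y$. Under (3), pairing $X_{IJ}$ with the maximizing $T$ bounds the type II error by $\Phi(-\sqrt{2y})\le1/y$. ∎

For $\tau\in\{0\}\cup[1,\infty)$, let $M^>$ keep the entries of $M$ with $|M_{ij}|>2\tau$. Let $M^\circ$ be the entrywise absolute value of $M-M^>$.

**Lemma 6.** For $y\ge1$ there is a test with type I error at most $1/y$, whose type II error is at most $1/y$ whenever $\|M^>\|_F^2\ge Cy(1+pe^{-\tau^2/4})$. Here $C$ is absolute.

*Proof.* Put $g(x)=(x^2-\tau^2)_+$ and $Q=\sum_{i,j}(g(X_{ij})-\mathbb Eg(\xi))$. We have

$$\mathbb Eg(\xi)^2\le\int_0^\infty2u\,e^{-(\tau^2+u)/2}\,du=8e^{-\tau^2/2}.$$

So the null variance of $Q$ is at most $V=8p^2e^{-\tau^2/2}$. Reject if $Q>\sqrt{yV}$.

To bound the type II error we may assume $M=M^>$, by stochastic monotonicity. Write $F=\|M\|_F^2$. A nonzero entry $\theta$ contributes at least $\theta^2-\tau^2\ge3\theta^2/4$ to $\mathbb EQ$. It contributes at most $\operatorname{Var}((\theta+\xi)^2)=2+4\theta^2$ to the variance.

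Hence $\mathbb EQ\ge3F/4$ and $\operatorname{Var}Q\le V+5F$, both for $\tau=0$ and for $\tau\ge1$. Chebyshev's inequality finishes the proof. ∎

**Proposition 7.** Let $1\le m\le p$ and $y\ge1$, and put

$$\Delta^2=m\log\frac{ep}m+\frac km\big(1+pe^{-\tau^2/4}\big).$$

There is a test with type I error at most $2/y$, whose type II error is at most $1/y$ at every $k$-sparse $M$ with $\|M\|\ge\|M^\circ\|+C\sqrt y\,\Delta$. Here $C$ is absolute.

*Proof.* Combine Lemma 5, with $r=1$, and Lemma 6. Lemma 4(b) applied to $M^>$ gives $I,J$ of size $m$ with

$$\|M_{IJ}\|\ge\|M\|-\|M^\circ\|-2\sqrt{k/m}\,\|M^>\|_F .$$

If the condition of Lemma 6 fails, the last term is $O(\sqrt y\Delta)$. Also $B(2m)+\sqrt{2y}=O(\sqrt y\Delta)$. So (3) holds when $C$ is large. ∎

**Proof of the upper bound in Theorem 1.** Bernoulli's inequality gives

$$k\log(1+\sqrt\rho)\ge\log(1+k\sqrt\rho)\ge\log(1+\sqrt{p/k})\ge L/4.$$

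Therefore

$$kL/4\le\Lambda^2\le\sqrt{kpL}. \tag{4}$$

Take $m=\lceil\Lambda^2/L\rceil\in[k/4,p]$. Then

$$\Delta^2\le C\Lambda^2+k^4\rho\,e^{-\tau^2/4}/\Lambda^2 .$$

If $\rho\le e$, take $\tau=0$; in this case $\Lambda^4\asymp k^4\rho$. Otherwise take $\tau=2\sqrt{\log\rho}$. In both cases $\Delta=O(\Lambda)$ and $\|M^\circ\|\le2k\tau=O(\Lambda)$. Apply Proposition 7 with $y=3/\varepsilon$. ∎

**Two facts for lower bounds.** Suppose a prior gives probability $1-o(1)$ to the alternative. Let $\mathcal L$ be the likelihood ratio of its mixture, and let $0\le\widetilde{\mathcal L}\le\mathcal L$. The Neyman–Pearson lemma gives

$$R\ge\mathbb E_0\min(1,\widetilde{\mathcal L})-o(1). \tag{5}$$

Next, let $I,J,I',J'$ be independent uniform $m$-subsets of $[p]$. Put $H=|I\cap I'|+|J\cap J'|$ and $\nu=2m^2/p$. A union bound gives

$$\mathbb P(H=h)\le\binom{2m}h\Big(\frac mp\Big)^h\le\Big(\frac{e\nu}h\Big)^h. \tag{6}$$

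## 3. Proof of Theorem 2

In this regime $L\asymp\log p$ and $\frac23\log\rho\le t^2\le\log\rho$, so $kt\asymp\Lambda$. Set

$$s=\min(t,\sqrt{2\log k}),\qquad m_*=\frac pk\,e^{-t^2/2},\qquad f(u)=u^2-\tfrac12\big(u-\sqrt{2\log k}\big)_+^2 .$$

Both $s$ and $t$ tend to infinity. Equation (1) says that

$$m_*L=k^2e^{f(t)}=k^2e^{(t+s)^2/2-s^2}. \tag{7}$$

Always $m_*\le p^{2/3}L^{-1/3}$, with equality if $s=t$. If $s<t$, then (1) reads $t^2+ts+s^2=\log(pL)$. In that case $t^2\ge\frac13\log p$ and $\log(m_*^2/p)=ts-\log L\to\infty$. So, for large $p$,

$$\sqrt p\le m_*\le p^{2/3}. \tag{8}$$

### 3.1 Upper bound

It suffices to treat $\|M\|\ge(1+3\delta)kt$ for every fixed $\delta\in(0,1)$. Passing to subsequences, assume $\log k/\log p\to\alpha$. We combine three tests, each with vanishing type I error.

We will use the following case of Chebyshev's inequality. If $S$ is a sum of independent indicators with mean $\mu_0+\Gamma$, where $\Gamma>0$, then

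$$\mathbb P(S\le\mu_0+\Gamma/2)\le4(\mu_0+\Gamma)/\Gamma^2. \tag{9}$$

**Step 1: reduction to a dense subgraph.** Use Proposition 7 with $m=\lceil k^2/L\rceil$ and $\tau=2\sqrt{\log\rho}$. Then $\Delta^2=O(k^2+\log p)$, which is $o(k^2t^2)$ by (4) and $k,t\to\infty$. If $y\to\infty$ slowly, this test detects $M$ unless $\|M^\circ\|\ge(1+2\delta)kt$. Assume this inequality from now on.

Let $A$ be the indicator matrix of $\{|M_{ij}|>(1+\delta)t\}$, viewed as a bipartite graph. Since $2\tau\le5t$,

$$\|M^\circ\|\le(1+\delta)kt+5t\|A\|.$$

Hence $\|A\|\ge\delta k/5$.

We now use a standard degeneracy argument (cf. [10]). Put $d=\delta^2k/200$ and repeatedly delete vertices of degree at most $d$. Suppose every vertex were deleted. Then $A=A_1+A_2$, where $A_1$ has at most $d$ ones per row and $A_2$ at most $d$ per column. Lemma 4(a) would give $\|A\|\le2\sqrt{dk}<\delta k/5$, a contradiction. So there are nonempty $I_0,J_0$ such that

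$$A\text{ has at least }d(|I_0|+|J_0|)/2\text{ edges in }I_0\times J_0. \tag{10}$$

**Step 2: a global count.** Let $S=\#\{(i,j):|X_{ij}|>2t\}$ and $\beta=pe^{-t^2}$. By (8), $\beta=k^2m_*^2/p\ge1$. The null mean $\mu_0$ of $S$ is at most $\beta^2$. Reject if $S>\mu_0+\sqrt t\,\beta$. The type I error is at most $1/t$.

If $A$ has at least $t^2km_*$ edges, the mean of $S$ exceeds $\mu_0$ by at least

$$t^2km_*\big(\Phi(-t)-e^{-2t^2}\big)\ge ct\beta .$$

By (9), the type II error is then $O(1/t)$. So we may assume that

$$|I_0|+|J_0|\le h_0:=2t^2km_*/d=O(t^2m_*).$$

**Step 3: local counts.** Take $b=t+s$ if $\alpha>0$, and $b=(1+\delta)t$ if $\alpha=0$. Put

$$\pi_0=\mathbb P(|\xi|>b),\qquad \pi_1=\mathbb P(|(1+\delta)t+\xi|>b).$$

Reject if some nonempty $I,J$ with $h=|I|+|J|\le h_0$ satisfy

$$\#\{(i,j)\in I\times J:|X_{ij}|>b\}>|I||J|\pi_0+dh\pi_1/8. \tag{11}$$

We claim that $\pi_0=o(\pi_1)$, that $d\pi_1\to\infty$, and that each event (11) has null probability at most $p^{-2h}$ for large $p$.

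*Case $\alpha>0$.* Here $s\asymp t$ and $\pi_0\le e^{-(t+s)^2/2}$. For large $p$,

$$\pi_1\ge\Phi(-(1-\delta)s)\ge e^{-(1-\delta)s^2/2}.$$

Thus $\pi_0=o(\pi_1)$ and $k\pi_1\ge k^\delta\gg\log p$. By (7),

$$h_0\pi_0\log p=O(t^2k^2e^{-s^2})=o(k^2\pi_1^2).$$

Bernstein's inequality bounds the null probability of (11) by

$$\exp\Big(-ch\min\Big\{\frac{d^2\pi_1^2}{h_0\pi_0},\ d\pi_1\Big\}\Big)\le p^{-2h}.$$

*Case $\alpha=0$.* Here $t^2\sim\log p$ and $\pi_1\ge1/2$. Also $h_0=p^{1/2+o(1)}$, so $h_0\pi_0\le p^{-\delta}$ for large $p$. The bound $\mathbb P(\mathrm{Bin}(n,\pi)\ge u)\le(en\pi/u)^u$ shows that the null probability is at most

$$(16eh\pi_0/d)^{dh/16}\le p^{-\delta dh/16}\le p^{-2h},$$

because $d\to\infty$. This proves the claim.

The type I error is therefore at most $\sum_{h\ge2}(2p)^hp^{-2h}\to0$. Under $M$, (10) shows that the count in $I_0\times J_0$ has excess mean at least $dh\pi_1/4$, where $h=|I_0|+|J_0|$. Its null mean is at most $h^2$. By (9) and $d\pi_1\to\infty$, the type II error tends to zero uniformly in $M$. ∎

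### 3.2 Lower bound

Put $\theta=(1-\delta)t$, $n=\lceil m_*/k\rceil$ and $m=kn\sim m_*$.

**The prior.** Choose independent uniform $m$-sets $I,J$. Divide $I\times J$ into a $k\times k$ array of $n\times n$ blocks, and put an independent uniform permutation matrix in each block. Let $G$ be the resulting support and let $M=\theta\mathbf 1_G$. The graph $G$ is $k$-regular, so $M$ is $k$-sparse and $\|M\|=k\theta$.

Since $(n-j)!/n!\le(e/n)^j$, every $S\subset I\times J$ satisfies

$$\mathbb P(S\subset G\mid I,J)\le q^{|S|},\qquad q=ek/m. \tag{12}$$

**Truncation.** Call an entry *high* if $X_{ij}>\theta+\sqrt{2\log k}$. Let $E_G$ be the event that the high edges of $G$ form a forest. Under the mixture, (12) bounds the expected number of cycles of high edges in $G$ by

$$\sum_{j\ge2}\big(mq\,\Phi(-\sqrt{2\log k})\big)^{2j}.$$

This tends to zero because $k\,\Phi(-\sqrt{2\log k})\to0$. Put $\ell(u)=e^{\theta u-\theta^2/2}$ and

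$$\widetilde{\mathcal L}=\mathbb E_G\Big[\mathbf 1_{E_G}\prod_{(i,j)\in G}\ell(X_{ij})\Big].$$

Then $\mathbb E_0\widetilde{\mathcal L}\to1$. By (5), it suffices to prove $\limsup\mathbb E_0\widetilde{\mathcal L}^2\le1$.

**The second moment.** We have $\mathbb E_0\ell^2=e^{\theta^2}$ and

$$a:=\mathbb E_0[\ell^2;\text{ not high}]=e^{\theta^2}\Phi(\sqrt{2\log k}-\theta)\le e^{f(\theta)}.$$

For two supports $G,G'$, keep only the requirement that the high edges of $G\cap G'$ form a forest $F$. Entries outside $G\cap G'$ then integrate to 1. So the pair contributes at most

$$\sum_{F\text{ forest}}\ \sum_{S:\,S\cap F=\emptyset}e^{\theta^2|F|}a^{|S|}\,\mathbf 1\{F\cup S\subset G\cap G'\}.$$

Put $x=q^2e^{\theta^2}$ and $z=q^2a\le x$. A forest on $H$ vertices can be encoded by giving each vertex either a parent or no parent. Hence $\sum_Fx^{|F|}\le(1+xH)^H$. Averaging with (12) gives

$$\mathbb E_0\widetilde{\mathcal L}^2\le\mathbb E\big[(1+xH)^He^{zH^2}\big], \tag{13}$$

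with $H$ as in (6) and $\nu=2m^2/p\ge2$.

We need three estimates:

$$x\nu^2\to0,\qquad x\nu\le p^{-c}\ \text{ for some }c>0,\qquad zm=o(\log p). \tag{14}$$

- The first holds because $x\nu^2\sim4e^2e^{\theta^2-t^2}$.
- For the second, use in addition that $\nu\ge p^{1/3}L^{-2/3}$ if $s=t$, and that $e^{\theta^2-t^2}\le p^{-\delta/3}$ if $s<t$.
- For the third, $f'(u)\ge u$ gives $f(t)-f(\theta)\to\infty$. By (7), $zm=O(Le^{f(\theta)-f(t)})=o(L)$.

Fix $K>3$. On $\{H\le K\nu\}$, the integrand in (13) is at most $e^{2K^2x\nu^2}\to1$. For $K\nu<h\le2m$, (6) bounds the contribution of $\{H=h\}$ by

$$\big[e\cdot e^{zh}(\nu/h+x\nu)\big]^h .$$

By (14), $e^{zh}x\nu\to0$ uniformly in $h$. The function $h\mapsto e^{zh}\nu/h$ is log-convex. It equals $(1+o(1))/K$ at $h=K\nu$, and $p^{o(1)}m/p=o(1)$ at $h=2m$. So the bracket is at most $3/K$ for large $p$, and

$$\limsup\mathbb E_0\widetilde{\mathcal L}^2\le1+\sum_{h\ge1}(3/K)^h.$$

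Let $K\to\infty$. ∎

## 4. Proof of Theorem 3

The bounds on $\kappa$, including its finiteness, are proved independently in Section 4.3.

Put $m_0=\sqrt{kp/L}$ and $\sigma=\gamma/(2\sqrt2\kappa)$. We must show that $R\to2\Phi(-\sigma/2)$. The hypotheses give $L\to\infty$, $k\gg p^{1/3}$, and

$$\lambda^2\sim\sqrt\gamma\,m_0L,\qquad \log\frac p{m_0}\sim\frac L2,\qquad \frac k{m_0}\to0,\qquad \frac\lambda k\to0 .$$

Let $Y=(\|X\|_F^2-p^2)/(\sqrt2p)$. Its law depends only on $\|M\|_F$ and is stochastically increasing in it. If $\|M\|_F^2/(\sqrt2p)\to\sigma'$, then $Y\Rightarrow N(\sigma',1)$.

We use two properties of the functionals in (2).

**(F)** The functional $\mathcal F$ is convex, because $(w,u)\mapsto w^2/u$ is jointly convex. It is invariant under row and column permutations and does not increase when entries are set to zero. For $k$-sparse $A$ we have $\mathcal F(A)\le k\|A\|_F^2$, by letting $P$ approach $\mathbf 1_{\operatorname{supp}A}/k$.

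**(D)** For $x_i,y_j\in[0,1]$,

$$\sum_{i,j}W_{ij}^2x_iy_j\le\tfrac12\mathcal D(W)\Big(\sum_ix_i+\sum_jy_j\Big).$$

Indeed, both sides are affine in each variable, and the inequality holds at the vertices of the cube.

### 4.1 Upper bound

Fix $\sigma'\in(0,\sigma)$. Against $\|M\|_F^2\ge\sqrt2\sigma'p$, the test $\{Y>\sigma'/2\}$ has total error at most $2\Phi(-\sigma'/2)+o(1)$. We show that a spectral scan detects all the remaining alternatives with vanishing errors.

Fix a large integer $K$. Set $n=\lceil m_0/K^2\rceil$ and $m=K^3n$, and use Lemma 5 with $r=2K^3$ and $y=\sqrt L$. Below, $C$ does not depend on $K$.

Suppose, for a contradiction, that for arbitrarily large $p$ some $k$-sparse $M$ has $\|M\|\ge\lambda$ and $\|M\|_F^2\le\sqrt2\sigma'p$, but fails (3). Then, uniformly,

$$\|M_{IJ}\|_{(r)}^2\le(1+o(1))(|I|+|J|)L\qquad\text{whenever } n\le|I|+|J|\le2m. \tag{15}$$

We construct a matrix $W$ that violates (2).

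**Construction.** By Lemma 4(b), $M$ has an $m\times m$ submatrix $M'$ with $\|M'\|\ge(1-CK^{-1/2})\lambda$. After permuting rows and columns and changing their signs, its top unit singular vectors $u,v$ are nonnegative and nonincreasing.

Partition $[m]$ into *cells*: first $Kn$ singletons, then consecutive intervals of length $n$. Let $\Pi$ be the orthogonal projection that averages over cells. Let $W$ be $\Pi M'\Pi$ with its upper-left $Kn\times Kn$ corner set to zero.

**The norm of $W$.** The oscillations of $u$ over the long cells sum to at most $u_{Kn}$. Hence

$$|u-\Pi u|^2\le nu_{Kn}^2\le1/K,$$

and likewise for $v$. It follows that $\|\Pi M'\Pi\|\ge(1-2K^{-1/2})\|M'\|$. The deleted corner is a submatrix of $M'$, so by (15) its norm is at most $CK^{-1/2}\lambda$. Therefore

$$\|W\|\ge(1-CK^{-1/2})\lambda .$$

**The value $\mathcal F(W)$.** The matrix $\Pi M'\Pi$ is an average of row and column permutations of $M'$. By (F), $\mathcal F(W)\le\sqrt2\sigma'kp$.

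**The value $\mathcal D(W)$.** Let $I,J$ be unions of cells with $W_{IJ}\ne0$. One of them contains a long cell, so $|I|+|J|\ge n$.

The rank of $W_{IJ}$ is at most $r$. Indeed, its rows in long cells take at most $K^3$ distinct nonzero values, and its singleton rows form a matrix with at most $K^3$ distinct nonzero columns.

On each product of cells, $W$ is either zero or the average of $M'$. So $\langle W_{IJ},M'_{IJ}\rangle=\|W_{IJ}\|_F^2$, and (15) gives

$$\|W_{IJ}\|_F^2\le\|M'_{IJ}\|_{(r)}^2\le(1+o(1))(|I|+|J|)L .$$

Both $\|W_{IJ}\|_F^2$ and $|I|+|J|$ are affine in the number of indices taken from any one row cell or column cell. The inequality between the outer terms therefore extends to all $I,J$. Thus $\mathcal D(W)\le(2+o(1))L$.

Now (2) gives

$$(1-CK^{-1/2})^4\gamma\le2\sqrt2\,\kappa\sigma'=\gamma\,\sigma'/\sigma,$$

which is false for large $K$. Letting $\sigma'\uparrow\sigma$ proves $\limsup R\le2\Phi(-\sigma/2)$. ∎

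### 4.2 Lower bound

Fix a nonnegative $N\times N$ matrix $W$ with $\|W\|=1$. Fix an admissible $P$ whose row and column sums are strictly below 1, and fix $\delta\in(0,1)$. Put

$$F=\sum_{a,b}\frac{W_{ab}^2}{P_{ab}},\qquad D=\mathcal D(W),\qquad \sigma'=\frac{(1+\delta)^5\gamma FD}{2\sqrt2}.$$

Taking entrywise absolute values preserves $\mathcal F$ and $\mathcal D$ and does not decrease the norm. So, by the definition of $\kappa$, we can make $\sigma'$ arbitrarily close to $\sigma$. It suffices to prove $\liminf R\ge2\Phi(-\sigma'/2)$. Constants may depend on $W,P,\delta,\gamma$.

**The prior.** Set

$$\lambda'=(1+\delta)\lambda,\qquad n=\Big\lceil\frac{(1+\delta)\lambda'^2D}{2L}\Big\rceil\asymp m_0,\qquad q_{ab}=\frac{kP_{ab}}n,\qquad \theta_{ab}=\frac{\lambda'W_{ab}}{kP_{ab}}.$$

All $q_{ab}$ and $\theta_{ab}$ tend to zero. Moreover,

$$\mu_{ab}:=q_{ab}\theta_{ab}=\frac{\lambda'W_{ab}}n=O\big(\sqrt{L/n}\big),\qquad n^2\sum_{a,b}q_{ab}\theta_{ab}^2\sim\sqrt2\sigma'p. \tag{16}$$

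Let $\omega$ consist of the following independent data:

- uniformly random disjoint row sets $I_1,\dots,I_N$ of size $n$, with union $I$;
- uniformly random disjoint column sets $J_1,\dots,J_N$ of size $n$, with union $J$;
- independent uniform signs $\zeta_i$ and $\chi_j$.

Given $\omega$, the entries of $M$ are independent. On $I_a\times J_b$, let $M_{ij}=\zeta_i\chi_j\theta_{ab}$ with probability $q_{ab}$, and $M_{ij}=0$ otherwise. All other entries are zero.

Since $k\gg\log p$, Chernoff's bound shows that $M$ is $k$-sparse with probability $1-o(1)$. The number of selected entries in each block is $(1+o_{\mathbb P}(1))n^2q_{ab}$. So the compression of $M$ to the normalized signed indicators of the $I_a$ and $J_b$ is $\lambda'(W+o_{\mathbb P}(1))$. Hence $\|M\|\ge\lambda$ with probability $1-o(1)$. By (16), $Y\Rightarrow N(\sigma',1)$ under the mixture.

Given $\omega$, the likelihood ratio is $\mathcal L^\omega=\prod_{I\times J}\ell_{ij}$, where on $I_a\times J_b$

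$$\ell_{ij}=1-q_{ab}+q_{ab}\exp(\zeta_i\chi_j\theta_{ab}X_{ij}-\theta_{ab}^2/2).$$

**Truncation.** For $A\subset I$ and $B\subset J$, let $\mathcal L^\omega_{AB}=\prod_{A\times B}\ell_{ij}$ and $h=|A|+|B|$. Put $\epsilon=\delta/2$. For $u\ge-1$,

$$(1+u)^{1+\epsilon}\le1+(1+\epsilon)u+\tfrac12\epsilon(1+\epsilon)u^2+C|u|^3 .$$

Also $\mathbb E_0(\ell_{ij}-1)^2=(1+o(1))\mu_{ab}^2$ and $\mathbb E_0|\ell_{ij}-1|^3=O(\mu_{ab}^3)$. By (D), the sum of $\mu_{ab}^2$ over the entries of $A\times B$ is at most $\lambda'^2Dh/(2n)\le hL/(1+\delta)$. Therefore

$$\log\mathbb E_0(\mathcal L^\omega_{AB})^{1+\epsilon}\le(1+o(1))\,\epsilon\,\frac{1+\epsilon}{1+\delta}\,\frac{hL}2 .$$

Fix $\beta$ with $\frac{1+\epsilon}{1+\delta}<\beta<1$. Under the law of $X$ given $\omega$,

$$\mathbb P_\omega\big(\mathcal L^\omega_{AB}>e^{\beta hL/2}\big)\le e^{-\epsilon\beta hL/2}\,\mathbb E_0(\mathcal L^\omega_{AB})^{1+\epsilon}\le e^{-chL}.$$

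Let $\eta>0$ be a small constant, chosen below. Let $E_\omega$ be the event that $\mathcal L^\omega_{AB}\le e^{\beta hL/2}$ for all $A,B$ with $h\ge\eta n$. There are at most $4^{Nn}$ such pairs and $L\to\infty$, so $\mathbb P_\omega(E_\omega)\to1$. Thus $\widetilde{\mathcal L}$, defined as the average over $\omega$ of $\mathcal L^\omega\mathbf 1_{E_\omega}$, satisfies $\mathbb E_0\widetilde{\mathcal L}\to1$.

**The second moment.** We claim that

$$\limsup\mathbb E_0\widetilde{\mathcal L}^2\le e^{\sigma'^2}. \tag{17}$$

Take independent $\omega,\omega'$ and use (6) with $m=Nn$. Here $\nu\asymp k/L\to\infty$ and $m/\nu^2=O(L\sqrt\rho)=o(L)$. Also, (6) gives

$$\mathbb P(H=h)\le e^{-(1-o(1))hL/2}\qquad\text{uniformly for }h\ge n/L^2. \tag{18}$$

A common entry with parameters $(q,\theta)$ and $(q',\theta')$ contributes the factor $1+qq'(e^{\pm\theta\theta'}-1)$ to $\mathbb E_0\mathcal L^\omega\mathcal L^{\omega'}$. Hence $\mathbb E_0\mathcal L^\omega\mathcal L^{\omega'}\le e^{U+V}$, where

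$$U=\sum\zeta_i\zeta_i'\chi_j\chi_j'\,qq'\sinh(\theta\theta'),\qquad V=\sum qq'(\cosh(\theta\theta')-1).$$

Both sums run over $(I\cap I')\times(J\cap J')$. By (16), $|U|\le CLH^2/n$ and $0\le V\le CH^2/\nu^2$, with $C$ independent of $\eta$. We treat three ranges of $H$.

*Range $H\ge\eta n$.* On $E_\omega$, the factor $\mathcal L^\omega_{I\cap I',J\cap J'}$ is at most $e^{\beta HL/2}$. The remaining factors of $\mathcal L^\omega\mathcal L^{\omega'}$ involve distinct entries and have null mean 1. By (18) and $\beta<1$, this range contributes $o(1)$.

*Range $n/L^2\le H<\eta n$.* Choose $\eta$ so small that $U+V\le HL/4$ here. By (18), this range contributes $o(1)$.

*Range $H<n/L^2$.* Given the sets, $U$ is a bilinear form in two independent vectors of uniform signs. Its coefficient matrix $T$ has $\|T\|_F\le CLH/n\le C/L$. Applying $\cosh u\le e^{u^2/2}$ to each sign vector in turn replaces the signs by Gaussians. This gives, uniformly,

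$$\mathbb E[e^U\mid\text{sets}]\le\det(\mathrm{Id}-TT^\top)^{-1/2}=1+o(1).$$

It remains to show that $\mathbb Ee^V\to e^{\sigma'^2}$. Each of $|I_a\cap I'_{a'}|$ and $|J_b\cap J'_{b'}|$ is hypergeometric with mean $n^2/p\to\infty$. By (16),

$$V=(1+o_{\mathbb P}(1))\,\frac{n^4}{2p^2}\Big(\sum_{a,b}q_{ab}\theta_{ab}^2\Big)^2\longrightarrow\sigma'^2\quad\text{in probability}.$$

On $\{H\le10\nu\}$, $V$ is bounded. For $10\nu<h\le2m$, (6) bounds the contribution of $\{H=h\}$ by $(e^{Ch/\nu^2}e\nu/h)^h$. The base is log-convex in $h$. It equals $e/10+o(1)$ at $h=10\nu$ and $e^{-L/2+o(L)}$ at $h=2m$. So these terms sum to at most $\sum_{h>10\nu}2^{-h}\to0$. This proves (17).

**Identifying the risk.** Let $g(u)=e^{\sigma'u-\sigma'^2/2}$ and $g_K=\min(g,K)$. We have $\mathbb E_0|\mathcal L-\widetilde{\mathcal L}|\to0$, and $Y\Rightarrow N(\sigma',1)$ under the mixture. Hence

$$\mathbb E_0[\widetilde{\mathcal L}\,g_K(Y)]\to\mathbb E[g(\xi)g_K(\xi)].$$

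Under the null, $Y\Rightarrow\xi$. Since $\mathbb Eg(\xi)^2=e^{\sigma'^2}$, expanding the square and using (17) gives

$$\limsup\mathbb E_0\big(\widetilde{\mathcal L}-g_K(Y)\big)^2\le\mathbb E\big(g(\xi)-g_K(\xi)\big)^2 .$$

The right side tends to zero as $K\to\infty$. Therefore

$$\mathbb E_0\min(1,\widetilde{\mathcal L})\to\mathbb E\min(1,g(\xi))=2\Phi(-\sigma'/2),$$

and (5) completes the proof. ∎

### 4.3 Bounds on κ

**Lower bound.** Take

$$W=\begin{pmatrix}8&5\\5&4\end{pmatrix},\qquad P=\frac19\begin{pmatrix}5&4\\4&5\end{pmatrix}.$$

Then $\|W\|=6+\sqrt{29}$, $\mathcal D(W)=65$ and $\mathcal F(W)\le256.5$. Hence

$$\kappa\ge\frac{(6+\sqrt{29})^4}{65\cdot256.5}>1.007 .$$

**Upper bound.** For $x\ge0$ put $\varphi(x)=\min(x,x^2)$ and $a(x)=x^2-\varphi(x)/2$. We first show that, for $0<x\le y$,

$$\big(2xy-\sqrt{a(x)+a(y)}\big)_+^2\le1.27\,x^2y^2\varphi(x). \tag{19}$$

Put $z=1/x$, $w=1/y$ and $Q=(a(x)+a(y))/(x^2y^2)$. Then (19) says that $\max(z,z^2)(2-\sqrt Q)_+^2\le1.27$. We have

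$$Q\ge w^2/2+z^2\big(1-\min(w,1)/2\big).$$

Minimizing over $w\ge0$ gives $Q\ge z^2-z^4/8$ for $z\le\sqrt2$, and $Q\ge(1+z^2)/2$ for $z\ge\sqrt2$. There are three cases.

- If $z\le1$, then $\sqrt Q\ge z\sqrt{7/8}$. So $z(2-\sqrt Q)_+^2\le\frac{32}{27}\sqrt{8/7}<1.27$.
- If $1\le z\le\sqrt2$, the concave function $z\sqrt{1-z^2/8}$ exceeds $0.7z+0.23$ at both endpoints, hence throughout. So $z(2-\sqrt Q)\le z(1.77-0.7z)<9/8$.
- If $z\ge\sqrt2$, then $\sqrt Q\ge(1+z)/2$. So $z(2-\sqrt Q)\le z(3-z)/2\le9/8$.

Since $(9/8)^2<1.27$, this proves (19).

Two applications of the AM–GM inequality now give, for all $x,y,b\ge0$ and $\pi>0$,

$$4bxy\le\frac{b^2}\pi+\pi\big(a(x)+a(y)\big)+b^2\min(\varphi(x),\varphi(y))+1.27\,x^2y^2. \tag{20}$$

Let $W\ge0$ have $\mathcal D(W)=1$ and nonnegative top unit singular vectors $u,v$. Let $P$ be admissible and let $S>0$. Put $x_i=\sqrt S\,u_i$ and $y_j=\sqrt S\,v_j$. Integrating the definition of $\mathcal D$ over level sets gives

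$$\sum_{i,j}W_{ij}^2\min(\varphi(x_i),\varphi(y_j))\le\tfrac12\Big(\sum_i\varphi(x_i)+\sum_j\varphi(y_j)\Big).$$

Sum (20) over $i,j$ with $b=\sqrt S\,W_{ij}$ and $\pi=SP_{ij}$, and use $a(x)+\varphi(x)/2=x^2$. Taking the infimum over $P$,

$$4S^{3/2}\|W\|\le\mathcal F(W)+3.27\,S^2 .$$

The choice $\sqrt S=\|W\|/1.09$ gives $\|W\|^4\le1.09^3\,\mathcal F(W)$. Hence $\kappa\le1.09^3<1.3$. ∎

## 5. The lower bound in Theorem 1

It suffices to show that $R\to1$ along every sequence $(p,k,\lambda)$ with $\lambda/\Lambda\to0$. Passing to a subsequence, we may assume that one of the following cases holds.

1. **$k$ is bounded.** Then $\lambda^2=o(\log(ep))$. Place a single entry $\lambda$ at a uniformly random position. The $\chi^2$-divergence from the null is $(e^{\lambda^2}-1)/p^2\to0$.
2. **$k\to\infty$ and $\rho\to\infty$.** Apply Theorem 2, using $kt\asymp\Lambda$.
3. **$\rho\to0$ and $k/p\to0$.** Here $\Lambda^4\sim kpL$. Apply Theorem 3 with arbitrarily small $\gamma$, together with monotonicity in $\lambda$.
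4. **$k\to\infty$, and either $\rho\asymp1$ or $k\asymp p$.** Replace $k$ by $k'=\lfloor k/w\rfloor$, where $w\to\infty$ slowly. Since $\Lambda(p,k')\ge(k'/k)\Lambda(p,k)$, we still have $\lambda=o(\Lambda(p,k'))$. The new sequence falls under case 2 or case 3, and $R$ is nondecreasing in $k$. ∎
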